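# Atomic decomposition and Carleson measures for mixed norm spaces with an arbitrary radial weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peláez, Rättyä and Sierra obtained an atomic decomposition of the mixed norm space $A^{p,q}_\omega$, and characterized the bounded differentiation operators $A^{p,q}_\omega\to L^s_\mu$, for two-sided doubling weights $\omega$. We solve both problems for every radial weight and all $0<p,q,s<\infty$, with no doubling, smoothness or decay assumption. We also show that Carleson measures for every radially weighted Bergman space $A^2_\omega$ can be tested on reproducing kernels.

## 1. Introduction

Let $\omega$ be a finite positive Borel measure on $(0,1)$ with $\widehat\omega(r)=\omega([r,1))>0$ for all $r<1$. This is our only standing assumption, and if it fails then the space below contains every analytic function on $\mathbb D$. For $0<p\le\infty$ and $0<q<\infty$, the space $A^{p,q}_\omega$ consists of the analytic functions on $\mathbb D$ with
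$$\|f\|^q=\int_0^1M_p^q(r,f)\,d\omega(r)<\infty ,$$
where $M_p(r,f)$ is the usual integral mean. We put $A^p_\omega=A^{p,p}_\omega$ and $D^nf=f^{(n)}$.

A weight belongs to $\widehat{\mathcal D}$ if $\widehat\omega(r)\le C\widehat\omega(\frac{1+r}2)$. It belongs to $\mathcal D$ if, in addition, $\widehat\omega(r)\ge C'\widehat\omega(1-\frac{1-r}K)$ for some $C',K>1$.

### Known results

* For $\omega\in\mathcal D$, Peláez, Rättyä and Sierra [PRS] proved an atomic decomposition with coefficients in $\ell^{p,q}$. They also characterized the boundedness of $D^n:A^{p,q}_\omega\to L^s_\mu$. This extended work of Coifman–Rochberg, Ricci–Taibleson and Luecking.
* For $p=q$, the embedding problem was solved for $\omega\in\widehat{\mathcal D}$ by Peláez and Rättyä [PR1]. Carleson measures are also known for classes of smooth, rapidly decreasing weights [PP, HLS].
* For $\omega\in\widehat{\mathcal D}$, block decompositions and the dual of $A^{p,q}_\omega$ are known [PR2, MP]. Recent atomic decompositions of related spaces assume $\omega\in\mathcal D$ [CL] or a Gaussian weight [FT].
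* For general radial weights, Lusky [Lus], Harutyunyan–Lusky [HL] and Bonet–Lusky–Taskinen [BLT] described the norms of weighted $H^\infty$ spaces and of Banach Bergman spaces by blocks of Taylor coefficients.

### What is new

Theorems 1–3 remove the hypothesis $\omega\in\mathcal D$ from both results of [PRS], for all finite exponents. To my knowledge, Theorem 3 is new in this generality even for $p=q=s=2$ and $n=0$. It is also new for $\omega\in\widehat{\mathcal D}$ when $p\neq q$. For $p=\infty$ we obtain atoms only under a condition (R), which every weight in $\mathcal D$ satisfies.

The atoms of [PRS] cannot be kept. If the functions $(1-t)^{M-1/p}\widehat\omega(t)^{-1/q}(1-tz)^{-M}$, with $M>1/p$, are bounded in norm, then
$$\int_0^t\Big(\frac{1-t}{1-r}\Big)^{q(M-1/p)}d\omega(r)\lesssim\widehat\omega(t).$$
This forces $\omega\in\widehat{\mathcal D}$ by [PRS, Lemma A].

The idea of using frequency blocks adapted to a general weight is Lusky's, and Theorem 1 with $p=q$ is close to [BLT]. The atoms in Theorem 2 are built from the $\varphi$-transform of Frazier and Jawerth [FJ]. The use of random signs for embeddings goes back to Luecking [L2].

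**Notation.** Constants may depend on $\omega,p,q,s,n$, but not on $f$, $\mu$ or block indices. We write $\|\cdot\|_p$ for the norm of $H^p$ or $L^p(\mathbb T)$, with arc length normalized. Put $t'=t/(t-1)$ for $t>1$ and $t'=\infty$ for $t\le1$. The *spectrum* of a Laurent series is the set of exponents occurring in it. With $\mathcal E=z\frac d{dz}$, the operator $\psi(\mathcal E)$ multiplies the $m$-th coefficient by $\psi(m)$. Finally, $\|\lambda\|_{\ell^{p,q}}^q=\sum_k\|(\lambda_{k,l})_l\|_{\ell^p}^q$.

## 2. Results

### The grid

Let $W_m=\|z^m\|=(\int r^{qm}d\omega)^{1/q}$. Put $m_0=0$ and $m_{k+1}=m_k+d_k$, where $d_k$ is the least positive even integer $d$ such that
$$W_{m_k}W_{m_k+d}\ge e^2\,W_{m_k+d/2}^2 .$$
Define $a_k,r_k>0$ by
$$a_kr_k^{m_k}=W_{m_k},\qquad a_kr_k^{m_{k+1}}=W_{m_{k+1}} .$$
Lemma 5 shows that $d_k$ exists and that $r_k\uparrow1$. Put $r_{-1}=0$ and $h_0=0$, and for $k\ge1$ put
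$$\delta_k=\log(r_k/r_{k-1}),\qquad h_k=\lceil1/\delta_k\rceil .$$
For $k\ge0$ put
$$u_k=m_k-2h_k,\qquad v_k=m_{k+1}+2h_{k+1},\qquad N_k=v_k-u_k,$$
$$\Omega_k=\{r_{k-1}\le|z|<r_k\},\qquad e_k(z)=z^{m_k}/W_{m_k}.$$

### Atomic decomposition

For $0\le l<d_k$ let $z_{k,l}=r_ke^{2\pi il/d_k}$ and
$$B_{k,l}(z)=a_k^{-1}d_k^{1/p-1}\sum_{m_k\le m<m_{k+1}}(z/z_{k,l})^m .$$

**Theorem 1.** *Let $1<p<\infty$ and $0<q<\infty$. For every $\omega$, the map $\lambda\mapsto\sum\lambda_{k,l}B_{k,l}$ is an isomorphism of $\ell^{p,q}$ (indexed by $k\ge0$, $0\le l<d_k$) onto $A^{p,q}_\omega$. Its inverse is given by*
$$\lambda_{k,l}(f)=a_kd_k^{-1/p}\sum_{m_k\le m<m_{k+1}}\widehat f(m)z_{k,l}^m .$$

To cover all $p$ we use smooth atoms. Fix a real $\psi\in C^\infty(\mathbb R)$ supported in $[\frac14,1]$ with $\sum_{j\in\mathbb Z}\psi(2^{-j}x)^2=1$ for $x>0$. Put $\psi_0=1_{\{0\}}$ and $\psi_j=\psi(2^{-j}\cdot)$ for $j\ge1$. For a dyadic arc $I\subset\mathbb T$ with $|I|=2^{-j}$ and initial point $\zeta_I$, put
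$$\Psi_I(w)=2^{-j}\sum_{m\ge0}\psi_j(m)(\bar\zeta_Iw)^m .$$
Fix $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,\frac23]$ and to $0$ on $[1,\infty)$. Define
$$U_k^+g(z)=a_k^{-1}(z/r_k)^{u_k}g(z/r_k),\qquad U_k^-g(z)=a_k^{-1}(z/r_k)^{v_k}g(r_k/z).$$
Write $h_k^+=h_k$ and $h_k^-=h_{k+1}$. The atoms are the polynomials
$$\Phi^\pm_{k,I}=|I|^{-1/p}\,U_k^\pm\,\eta(\mathcal E/N_k)\Psi_I,\qquad k\ge0,\quad h_k^\pm<|I|^{-1}\le3N_k .$$
The coefficient space $t^{p,q}$, on the same index set, is defined by
$$\|\lambda\|_{t^{p,q}}^q=\sum_{k,\pm}\Big\|\Big(\sum_I|\lambda_{k,I}^\pm|^2|I|^{-2/p}1_I\Big)^{1/2}\Big\|_p^q .$$

**Theorem 2.** *Let $0<p,q<\infty$ and let $\omega$ be arbitrary.*

*(a) For $\lambda\in t^{p,q}$, the series $\sum\lambda^\pm_{k,I}\Phi^\pm_{k,I}$ converges unconditionally in $A^{p,q}_\omega$, and its norm is $\lesssim\|\lambda\|_{t^{p,q}}$. There is a linear map $f\mapsto\lambda(f)$ such that every $f\in A^{p,q}_\omega$ satisfies*
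$$f=\sum\lambda^\pm_{k,I}(f)\,\Phi^\pm_{k,I},\qquad\|\lambda(f)\|_{t^{p,q}}\asymp\|f\|.$$

*(b) Suppose that*
$$\sup_{k\ge1}\delta_k(d_{k-1}+d_k)<\infty.\tag{R}$$
*Then (a) holds with $\ell^{p,q}$ in place of $t^{p,q}$, where $k$ is the outer index. In this form it also holds for $p=\infty$.*

*(c) If $p=q=1$ and (R) fails, there are no bounded linear maps $A^1_\omega\to\ell^1\to A^1_\omega$ whose composition is the identity.*

Thus $t^{p,q}$ cannot in general be replaced by $\ell^{p,q}$, whatever atoms are used. Part (c) is in the spirit of the isomorphic classification in [HL].

### Embeddings

We first recall the Hardy space case. For a positive measure $\nu$ on $\mathbb D$ and an operator $T$, put
$$\Lambda(T,\nu)=\sup\Big\{\int|Tg|^s\,d\nu:\ g\in H^p,\ \|g\|_p\le1\Big\}.$$
Let $S(I)$ be the Carleson box over an arc $I$, with $S(\mathbb T)=\mathbb D$. Let $\Gamma(\zeta)=\{w:|w-\zeta|<2(1-|w|)\}$, and let $\mathbf D(w)$ be the pseudohyperbolic disc of centre $w$ and radius $\frac12$. Define
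$$C_0(\nu)=\sup_I\frac{\nu(S(I))}{|I|^{s/p}}\quad(s\ge p),\qquad C_0(\nu)=\Big\|\int_{\Gamma(\cdot)}\frac{d\nu(w)}{1-|w|}\Big\|_{(p/s)'}\quad(s<p).$$
For $n\ge1$ put $\Theta(w)=\nu(\mathbf D(w))(1-|w|)^{-1-ns}$ and
$$C_n(\nu)=\begin{cases}\sup_w\Theta(w)(1-|w|)^{1-s/p},&s>p\ \text{ or }\ s=p\ge2,\\[3pt] \sup_I\Big(\frac1{|I|}\int_{S(I)}\Theta^{2/(2-s)}\frac{dA}{1-|w|}\Big)^{(2-s)/2},&s=p<2,\\[3pt] \Big\|\,\|\Theta\|_{L^{(2/s)'}(\Gamma(\cdot),\,(1-|w|)^{-2}dA)}\Big\|_{(p/s)'},&s<p.\end{cases}$$
The theorems of Carleson, Duren and Luecking ([D, Ch. 9], [L1]; see [Pe2] for the disc setting) say that $\Lambda(D^n,\nu)$ is finite exactly when $C_n(\nu)$ is. Hence
$$\Lambda(D^n,\nu)\asymp C_n(\nu).\tag{1}$$
Indeed, both sides are homogeneous, monotone and countably subadditive in $\nu$. If there were measures $\nu_j$ with one side at most $2^{-j}$ and the other at least $j$, then $\sum\nu_j$ would contradict those theorems.

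Now let $\mu$ be a positive Borel measure on $\mathbb D$, finite on compact sets. For $k\ge1$ put
$$R_k=r_ke^{1/d_k},\qquad\rho_k=r_{k-1}e^{-1/d_{k-1}},\qquad d\mu_k=1_{\Omega_k}|e_k|^s\,d\mu .$$
Let $\nu_k^+$ and $\nu_k^-$ be the images of $\mu_k$ under $z\mapsto z/R_k$ and $z\mapsto\rho_k/z$, respectively. Set $\gamma_0=\mu(\Omega_0)$ and
$$\gamma_k=m_k^{ns}\big(C_0(\nu_k^+)+C_0(\nu_k^-)\big)+C_n(\nu_k^+),\qquad k\ge1 .$$

**Theorem 3.** *Let $0<p,q,s<\infty$ and $n\ge0$. For every $\omega$,*
$$\|D^n\|^s_{A^{p,q}_\omega\to L^s_\mu}\asymp\|(\gamma_k)\|_{\ell^{(q/s)'}} .$$
*The operator is compact if and only if the right side is finite and $\gamma_k\to0$.*

For example, if $s\ge\max(p,q)$, the theorem says that $A^{p,q}_\omega$ embeds boundedly in $L^s_\mu$ exactly when
$$\int_{\Omega_k\cap\{|z-\zeta|<x\}}|e_k|^s\,d\mu\lesssim x^{s/p}\qquad\big(k\ge1,\ j\in\{k-1,k\},\ |\zeta|=r_j,\ x\ge1/d_j\big).$$

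**Corollary 4.** *Let $\omega$ be arbitrary, let $K_a$ be the reproducing kernel of $A^2_\omega$, and put $\widetilde\mu(a)=K_a(a)^{-1}\int|K_a|^2d\mu$. Then*
$$\|\mathrm{Id}\|^2_{A^2_\omega\to L^2_\mu}\asymp\sup_{a\in\mathbb D}\widetilde\mu(a).$$
*The embedding is compact if and only if $\widetilde\mu(a)\to0$ as $|a|\to1$.*

## 3. Discretization of the norm

The function $\phi(x)=\frac1q\log\int r^{qx}d\omega$ is convex on $[0,\infty)$ and decreases to $-\infty$. Since $\widehat\omega>0$, we have $\phi(x)/x\to0$. The affine function $L_k(x)=\log a_k+x\log r_k$ is the chord of $\phi$ over $[m_k,m_{k+1}]$.

**Lemma 5.** *The numbers $d_k$ exist, $r_k\uparrow1$, $\delta_k\to0$ and $d_k\to\infty$. Moreover:*

1. *For $k\ge1$, $\ \delta_k\ge2/d_{k-1}+2/d_k$, $\ 2h_k\le\min(d_{k-1},d_k)$ and $\delta_kh_k\asymp1$.*
2. *$\phi\le L_k\le\phi+C$ on $[m_k,m_{k+1}]$.*
3. *$L_j(x)\le L_k(x)+C-2|j-k|$ for all $j,k$ and all $x\in[u_k,v_k]$.*

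*Proof.* Suppose $d_k$ does not exist. Then $G(j)=\phi(m_k+j)-\phi(m_k)+2$ satisfies $G(2j)<2G(j)$ for all $j\ge1$. Choose $j$ with $G(j)<0$. Then $G(2^ij)<2^iG(j)$ for all $i\ge1$, contradicting $\phi(x)/x\to0$.

At the midpoint of $[m_k,m_{k+1}]$ we have $L_k-\phi\ge1$. So the mean slope of $\phi$ is at most $\log r_k-2/d_k$ on the left half of this interval, and at least $\log r_k+2/d_k$ on the right half. Comparing the two half-intervals adjacent to $m_k$ gives the first inequality in 1.

The slopes $\log r_k$ increase to $\lim\phi(x)/x=0$. Hence $\delta_k\to0$ and $d_k\to\infty$. The rest of 1 follows, because the $d_k$ are even.

Put $\sigma(d)=\phi(m_k)+\phi(m_k+d)-2\phi(m_k+d/2)$. Minimality gives $\sigma(d_k-2)<2$. Since $\phi$ is convex and decreasing,
$$\sigma(d_k)-\sigma(d_k-2)\le2(\phi(0)-\phi(1)).$$
On $[m_k,m_{k+1}]$, the nonnegative concave function $L_k-\phi$ is at most twice its midpoint value, that is, at most $\sigma(d_k)$. This proves 2.

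For 3, use $L_i(x)-L_{i-1}(x)=\delta_i(x-m_i)$. If $x\le v_k\le m_{k+2}$, this difference is at most $C$ for $i=k+1$, at most $0$ for $i=k+2$, and at most $-\delta_id_{i-1}\le-2$ for $i\ge k+3$. Summing gives 3 for $j>k$. The case $j<k$ is symmetric, since $u_k\ge m_{k-1}$. ∎

Put $F_k(f)=a_kM_p(r_k,f)$ and $F_{-1}=0$. Note that
$$M_p(r_k,f/e_k)=F_k(f),\qquad M_p(r_{k-1},f/e_k)=F_{k-1}(f)\quad(k\ge1).\tag{2}$$
We use Hardy's convexity theorem: if $G$ is analytic on an annulus and $0<p\le\infty$, then $\log M_p(r,G)$ is convex in $\log r$.

**Lemma 6.** *For $0<p\le\infty$ and $f$ analytic on $\mathbb D$, we have $\|f\|^q\asymp\sum_kF_k(f)^q$.*

*Proof.* Let $M(r)>0$ be nondecreasing, with $\log M$ convex in $\log r$. On $[r_{k-1},r_k]$ we have
$$M(r)\le e_k(r)\max\{a_{k-1}M(r_{k-1}),\,a_kM(r_k)\},$$
where the first entry is omitted for $k=0$. Since $\|e_k\|=1$,
$$\int_{[r_{k-1},r_k)}M^q\,d\omega\le(a_{k-1}M(r_{k-1}))^q+(a_kM(r_k))^q.\tag{3}$$
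Taking $M=M_p(\cdot,f)$ gives $\|f\|^q\le2\sum F_k(f)^q$.

Next take $M(r)=r^x$ with $x\in[m_j,m_{j+1}]$. By Lemma 5, the right side of (3) is at most $Ce^{q\phi(x)}e^{-2q|j-k|}$. So there is an integer $b$, independent of $j$ and $x$, such that
$$\int_{Y_j}r^{qx}\,d\omega\ge\tfrac12e^{q\phi(x)},\qquad Y_j=\bigcup_{|i-j|\le b}[r_{i-1},r_i).$$

Fix $f\ne0$ and $k$. A supporting line to $\log M_p$ gives $x\ge0$ such that $M_p(r,f)\ge M_p(r_k,f)(r/r_k)^x$ for all $r$. Choose $j$ with $x\in[m_j,m_{j+1}]$. By Lemma 5,
$$\int_{Y_j}M_p^q(r,f)\,d\omega\ge\tfrac12F_k(f)^qe^{q(\phi(x)-L_k(x))}\gtrsim F_k(f)^qe^{2q|j-k|}.$$
Hence $F_k(f)^q\lesssim\sum_je^{-2q|j-k|}\int_{Y_j}M_p^q(r,f)\,d\omega$. Sum over $k$ and use the bounded overlap of the sets $Y_j$. ∎

**Lemma 7.** *Let $0<p\le\infty$ and let $P_k$ have spectrum in $[u_k,v_k]$. Then $\|\sum P_k\|^q\lesssim\sum F_k(P_k)^q$. The series converges in norm when the right side is finite.*

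*Proof.* We have $M_p(r,P_k)\le(r/r_k)^xM_p(r_k,P_k)$, with $x=u_k$ for $r\le r_k$ and $x=v_k$ for $r\ge r_k$. This is the monotonicity of the means of the polynomials $z^{-u_k}P_k(z)$ and $z^{v_k}P_k(1/z)$. Lemma 5 then gives $F_j(P_k)\lesssim e^{-2|j-k|}F_k(P_k)$.

With $\sigma=\min(1,p,q)$ it follows that
$$F_j\Big(\sum_kP_k\Big)^\sigma\lesssim\sum_ke^{-2\sigma|j-k|}F_k(P_k)^\sigma .$$
For finite sums, apply Young's inequality in $\ell^{q/\sigma}$ and Lemma 6. The general case follows by completeness. ∎

## 4. Multipliers and blocks

In this section $0<p\le\infty$, and $A>1+1/p$ is an integer. For a Schwartz function $\varphi$ and $0<\varepsilon\le\varepsilon_0$, Poisson summation gives
$$\Big|\sum_m\varphi(\varepsilon m)e^{imt}\Big|\lesssim\big(\|\varphi\|_{L^1}+\|\varphi^{(A)}\|_{L^1}\big)\,\varepsilon^{-1}(1+|t|/\varepsilon)^{-A},\qquad|t|\le\pi.\tag{4}$$

**Lemma 8.** *Suppose that $e^{\pm x}\varphi(x)$ are Schwartz functions, and put $[\varphi]=\max_{j\le A}\int|\varphi^{(j)}(x)|e^{|x|}dx$. If $0<\varepsilon\le\varepsilon_0$ and $G$ is analytic near $\{e^{-\varepsilon}\le|z|\le e^\varepsilon\}$, then*
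$$\|\varphi(\varepsilon\mathcal E)G\|_p\lesssim[\varphi]\,\big(M_p(e^{-\varepsilon},G)+M_p(e^\varepsilon,G)\big).$$

*Proof.* Assume $[\varphi]=1$ and let $K(z)=\sum\varphi(\varepsilon m)z^m$. For $|z|=1$, the value $\varphi(\varepsilon\mathcal E)G(z)$ is the mean of $H_z(\zeta)=K(z/\zeta)G(\zeta)$ over any concentric circle in the annulus. By (4), $M_1(e^{\pm\varepsilon},K)\lesssim1$. This settles the case $p\ge1$.

Let $p<1$. Then (4) gives $M_p^p(e^{\pm\varepsilon},K)\lesssim\varepsilon^{1-p}$. Put $X_z=\sum_\pm M_p^p(e^{\pm\varepsilon},H_z)$. By convexity, $X_z$ bounds $M_p^p(r,H_z)$ throughout the annulus. The sub-mean value inequality on discs of radius $1-e^{-\varepsilon}$ then gives $\sup_{\mathbb T}|H_z|^p\lesssim X_z/\varepsilon$. Therefore
$$|\varphi(\varepsilon\mathcal E)G(z)|^p\le\Big(X_z\sup_{\mathbb T}|H_z|^{1-p}\Big)^p\lesssim\varepsilon^{p-1}X_z .$$
By Fubini's theorem, the mean of $X_z$ over $z\in\mathbb T$ equals $\sum_\pm M_p^p(e^{\mp\varepsilon},K)M_p^p(e^{\pm\varepsilon},G)$. The lemma follows. ∎

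Let $\chi\in C^\infty(\mathbb R)$ be supported in $[-b,b]$, and let $b,N\ge1$. Then
$$\|\chi(\mathcal E/N)g\|_p\lesssim b^A\|\chi\|_{C^A}\|g\|_p,\qquad g\in H^p.\tag{5}$$
To see this, we may assume by dilation that $g$ is analytic near $\overline{\mathbb D}$. Apply Lemma 8 with $\varepsilon=1/(bN)$, $G(z)=g(e^{-\varepsilon}z)$ and $\varphi(x)=\chi(bx)e^x$.

Fix a smooth function $\theta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$.

**Lemma 9.** *Let $G$ be analytic near $\{\rho\le|z|\le R\}$, where $0<\delta=\log(R/\rho)\le C$. Put $G^+=\theta(\delta\mathcal E)G$ and $G^-=G-G^+$. Then*
$$M_p(r,G^\pm)\lesssim M_p(\rho,G)+M_p(R,G),\qquad r\in\{\rho,R\}.$$

*Proof.* Rescale so that $\rho=e^{-\delta/2}$ and $R=e^{\delta/2}$. By convexity, the right side controls all intermediate means of $G$. Apply Lemma 8 with $\varepsilon=\delta/4$. The choice $\varphi(x)=\theta(4x)e^{-2x}$ bounds $M_p(\rho,G^+)$, and the choice $\varphi(x)=(1-\theta(4x))e^{2x}$ bounds $M_p(R,G^-)$. The other two bounds follow from $G=G^++G^-$. ∎

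Let $T_0$ be the identity, let $T_k=\theta(\delta_k(\mathcal E-m_k))$ for $k\ge1$, and put $\Delta_k=T_k-T_{k+1}$. The spectrum of $\Delta_kf$ lies in $[m_k-h_k,\,m_{k+1}+h_{k+1}]$.

**Proposition 10.** *Every $f\in A^{p,q}_\omega$ satisfies $f=\sum\Delta_kf$ in norm, and $\|f\|^q\asymp\sum F_k(\Delta_kf)^q$.*

*Proof.* For $k\ge1$, apply Lemma 9 to $G=f/e_k$ on $\overline{\Omega_k}$. Then $G^+=T_kf/e_k$, so (2) gives
$$F_{k-1}(T_kf)+F_k(T_kf)\lesssim F_{k-1}(f)+F_k(f).$$
Hence $F_k(\Delta_kf)\lesssim\sum_{|j-k|\le1}F_j(f)$. By Lemmas 6 and 7, the series $\sum\Delta_kf$ converges in norm. Its Taylor coefficients are those of $f$. The same two lemmas give the norm equivalence. ∎

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Let $\Pi_kf=\sum_{m_k\le m<m_{k+1}}\widehat f(m)z^m$. The M. Riesz theorem gives $F_k(\Pi_kf)\lesssim F_k(f)$. By Lemmas 6 and 7, $f=\sum\Pi_kf$ and $\|f\|^q\asymp\sum F_k(\Pi_kf)^q$.

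The polynomials $B_{k,l}$, $0\le l<d_k$, form a basis of the range of $\Pi_k$, because $B_{k,l}(z_{k,l'})$ equals $a_k^{-1}d_k^{1/p}$ for $l'=l$ and vanishes otherwise.

The Marcinkiewicz–Zygmund theorem [Z, Ch. X, §7] states that $\|P\|_p^p\asymp d^{-1}\sum_{l<d}|P(e^{2\pi il/d})|^p$ for $1<p<\infty$ and $\deg P<d$. Thus
$$F_k\Big(\sum_l\lambda_{k,l}B_{k,l}\Big)\asymp\|(\lambda_{k,l})_l\|_{\ell^p}.$$
Together with Lemma 7, this proves the theorem. ∎

For a polynomial $g$ and $|I|=2^{-j}$, put $c_I(g)=(\psi_j(\mathcal E)g)(\zeta_I)$. Since $\psi_j$ vanishes outside $[0,2^j)$, orthogonality on the $2^j$-th roots of unity gives $\sum_{|I|=2^{-j}}c_I(g)\Psi_I=\psi_j^2(\mathcal E)g$. Hence $g=\sum_Ic_I(g)\Psi_I$.

The next lemma is the periodic form of the $\varphi$-transform theorem [FJ]. We include the standard argument.

**Lemma 11.** *Let $0<p<\infty$ and $S(c)=(\sum|c_I|^21_I)^{1/2}$. For polynomials $g$ and finitely supported sequences $c$,*
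$$\|S(c(g))\|_p\lesssim\|g\|_p,\qquad\Big\|\sum c_I\Psi_I\Big\|_p\lesssim\|S(c)\|_p .$$

*Proof.* Fix $0<\sigma<\min(1,p)$. Put $\mathcal M_\sigma u=(\mathcal M|u|^\sigma)^{1/\sigma}$, where $\mathcal M$ is the Hardy–Littlewood maximal operator, and write $g_j=\psi_j^2(\mathcal E)g$. We use three classical facts [O; ST, Ch. 3].

* Littlewood–Paley: $\|g\|_p\asymp\|(\sum|g_j|^2)^{1/2}\|_p$ for analytic polynomials $g$.
* Peetre: $|P(\xi)|\lesssim(1+2^j|\xi-\zeta|)^{1/\sigma}\mathcal M_\sigma P(\zeta)$ for $\xi,\zeta\in\mathbb T$ and $\deg P\le2^{j+1}$.
* Fefferman–Stein: $\mathcal M_\sigma$ is bounded on $L^p(\ell^2)$.

We have $\psi_j(\mathcal E)g=\sum_{|i-j|\le1}\psi_j(\mathcal E)g_i$. So Peetre's inequality and (4), with $A$ large, give
$$|c_I(g)|1_I\lesssim\sum_{|i-j|\le1}\mathcal M_\sigma g_i,\qquad|I|=2^{-j}.$$

Conversely, let $g=\sum c_I\Psi_I$. Applying (4) to the symbols $\psi_j^2\psi_i$ gives
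$$|g_j(\zeta)|^\sigma\lesssim\sum_{|i-j|\le1}\ \sum_{|I|=2^{-i}}\frac{|c_I|^\sigma}{(1+2^i|\zeta-\zeta_I|)^{A\sigma}}\lesssim\sum_{|i-j|\le1}\mathcal M\Big(\sum_{|I|=2^{-i}}|c_I|^\sigma1_I\Big)(\zeta).$$
Both claims now follow from the first and third facts. ∎

*Proof of Theorem 2.* (a) Each $U_k^\pm$ maps the polynomials of degree at most $N_k$ bijectively onto the polynomials with spectrum in $[u_k,v_k]$, and $F_k(U_k^\pm g)=\|g\|_p$. By (5) and Lemma 11,
$$F_k\Big(\sum_I\lambda^\pm_{k,I}\Phi^\pm_{k,I}\Big)\lesssim\big\|S\big((|I|^{-1/p}\lambda^\pm_{k,I})_I\big)\big\|_p .$$
Lemma 7 now gives the bound for $\sum\lambda^\pm_{k,I}\Phi^\pm_{k,I}$. Convergence is unconditional because the unit vectors form an unconditional basis of $t^{p,q}$.

Given $f$, write $\Delta_kf=U_k^+g$. The spectrum of $g$ lies in $[h_k,N_k-h_{k+1}]$. Fix $\eta_0\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,\infty)$, and put
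$$g_k^+=\eta_0(\mathcal E/N_k)g,\qquad g_k^-(w)=w^{N_k}(g-g_k^+)(1/w).$$
Then $\Delta_kf=U_k^+g_k^++U_k^-g_k^-$. By (5), $\|g_k^\pm\|_p\lesssim F_k(\Delta_kf)$.

The spectrum of $g_k^\pm$ lies in $[h_k^\pm,\frac23N_k]$. Hence $\eta(\mathcal E/N_k)g_k^\pm=g_k^\pm$, and $c_I(g_k^\pm)=0$ unless $h_k^\pm<|I|^{-1}\le3N_k$. Setting $\lambda^\pm_{k,I}(f)=|I|^{1/p}c_I(g_k^\pm)$, we obtain
$$\Delta_kf=\sum_{\pm,I}\lambda^\pm_{k,I}(f)\Phi^\pm_{k,I}.$$
Lemma 11 and Proposition 10 finish the proof of (a).

(b) Under (R) we have $N_k\le3d_k\lesssim h_k^\pm$ for $k\ge1$. So only a bounded number of generations of arcs occurs for each $k$, and $t^{p,q}=\ell^{p,q}$ with equivalent quasi-norms.

For $p=\infty$, (4) gives $|c_I(g)|\lesssim\|g\|_\infty$ and $\sum_{|I|=2^{-j}}|\Psi_I|\lesssim1$ on $\mathbb T$. For a bounded number of generations, these estimates replace Lemma 11 in the proof of (a).

(c) If (R) fails, then $d_k/h_k^\pm$, $k\ge1$, is unbounded for one choice of sign. Fix that sign and let $Z_k=\{j:3h_k^\pm\le2^j\le d_k/2\}$. The cardinalities $\#Z_k$ are unbounded.

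By Lemma 7, the maps $c\mapsto U_k^\pm\sum_{j\in Z_k}c_jw^{2^j}$ from $\ell^2(Z_k)$ to $A^1_\omega$ are uniformly bounded. The operator $\Delta_k$ fixes their ranges pointwise. A left inverse therefore sends $f$ to the coefficients of $(U_k^\pm)^{-1}\Delta_kf$ at the indices $2^j$, $j\in Z_k$. These left inverses are uniformly bounded, by Proposition 10 and Paley's inequality $\sum_j|\widehat g(2^j)|^2\lesssim\|g\|_1^2$ for $g\in H^1$.

If the identity of $A^1_\omega$ factored through $\ell^1$, the identities of the spaces $\ell^2(Z_k)$ would do so with uniform bounds. By Grothendieck's theorem, every operator $V:\ell^1\to\ell^2$ has $1$-summing norm $\pi_1(V)\le C\|V\|$. But the identity of $\ell^2(Z_k)$ has $\pi_1\ge\sqrt{\#Z_k}$. (See [DJT] for both facts.) This is a contradiction. ∎

## 6. Proof of Theorem 3

Let $Q(x)=\prod_{0\le j<n}(x-j)$, so that $z^nf^{(n)}=Q(\mathcal E)f$. For $n=0$ we have $Q=1$.

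**Lemma 12.** *Let $m\ge\max(n,1)$ be an integer and let $\nu$ be carried by $\{r_0\le|w|<1\}$. Then, uniformly in $m$,*
$$\Lambda(Q(m+\mathcal E),\nu)\asymp m^{ns}C_0(\nu)+C_n(\nu).$$

*Proof.* By (1) we may assume $n\ge1$, and we have $\Lambda(Q(\mathcal E),\nu)\asymp C_n(\nu)$. For $0\le j<n$ put
$$S_jg(w)=m(m-j+\mathcal E)^{-1}g(w)=m\int_0^1t^{m-j-1}g(tw)\,dt .$$
On $\mathbb T$, $|S_jg|$ is at most $n$ times the radial maximal function of $g$. So $S_j$ is bounded on $H^p$ uniformly in $m$. The identities
$$m^ng=Q(m+\mathcal E)\prod_jS_j\,g,\qquad Q(\mathcal E)g=Q(m+\mathcal E)\prod_j(1-S_j)\,g$$
prove the inequality $\gtrsim$.

For the converse, use (5) to write $g=P+w^mh$ with $\deg P\le2m$ and $\|P\|_p+\|h\|_p\lesssim\|g\|_p$. Put
$$g_0=m^{-n}Q(m+\mathcal E)P,\qquad g_1=w^m\prod_j(1+S_j)h .$$
Comparing coefficients gives $Q(m+\mathcal E)g=m^ng_0+Q(\mathcal E)g_1$. By (5) and the bound for $S_j$, we have $\|g_0\|_p+\|g_1\|_p\lesssim\|g\|_p$. ∎

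The next lemma shows that it suffices to test on polynomials short enough to fit in one block.

**Lemma 13.** *Let $N\ge1$ be an integer and let $\nu$ be carried by $\{|w|\le e^{-1/(24N)}\}$. Let $T$ be the identity, or $T=Q(m+\mathcal E)$ with $m\ge n$. If $\int|TP|^sd\nu\le\beta\|P\|_p^s$ whenever $\deg P\le3N$, then $\Lambda(T,\nu)\lesssim\beta$, uniformly in $N$ and $m$.*

*Proof.* The identity is the case $n=0$. Take $\chi\in C^\infty(\mathbb R)$ supported in $[1,3]$ whose integer translates sum to $1$. Put $\chi_*=\chi(\cdot+1)+\chi(\cdot+2)$. For $g\in H^p$ let $P_*=\chi_*(\mathcal E/N)g$, and for $i\ge0$ let
$$P_i(w)=\sum_{\xi=N}^{3N}\chi(\xi/N)\frac{Q(m+\xi+iN)}{Q(m+\xi)}\,\widehat g(\xi+iN)\,w^\xi .$$
These polynomials have degree at most $3N$, and
$$Tg=TP_*+\sum_{i\ge0}w^{iN}TP_i .$$

In the variable $x=\xi/N$, the quotient in the definition of $P_i$ equals
$$\prod_{j<n}\Big(1+\frac i{x+(m-j)/N}\Big).$$
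Its $C^A$ norm on $[1,3]$ is $O((1+i)^n)$. Applying (5) to the multiplier $g\mapsto w^{iN}P_i$ gives $\|P_i\|_p\lesssim(1+i)^{A+n}\|g\|_p$. Likewise $\|P_*\|_p\lesssim\|g\|_p$.

Finally, $|w^{iN}|\le e^{-i/24}$ holds $\nu$-almost everywhere. Summing the $L^s_\nu$ quasi-norms raised to the power $\min(1,s)$ proves the lemma. ∎

Choose $k_0\ge2$ such that $d_{k-1}\ge12$ and $m_k\ge4n$ for all $k\ge k_0$.

**The first annuli.** For $1\le k<k_0$, the measures $\nu_k^\pm$ lie in a fixed compact subset of $\mathbb D$. Hence $\gamma_k\asymp\mu(\Omega_k)$ for all $k<k_0$. For these $k$ we have $\int_{\Omega_k}|f^{(n)}|^sd\mu\lesssim\gamma_k\|f\|^s$. Testing on $z^n$ gives $\gamma_k\lesssim\|D^n\|^s$. From now on let $k\ge k_0$.

**Upper bound.** Put $F_k^*=\sum_{|j-k|\le2}F_j(f)$ and $G=f/e_k$. By Lemma 5, $R_k\in[r_k,r_{k+1}]$ and $\rho_k\in[r_{k-2},r_{k-1}]$. Also
$$\frac{e_{k+1}(R_k)}{e_k(R_k)}=\frac{e_{k-1}(\rho_k)}{e_k(\rho_k)}=e .$$
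So (2) and convexity, applied to $f/e_{k\pm1}$, give $M_p(R_k,G)+M_p(\rho_k,G)\lesssim F_k^*$.

Apply Lemma 9 on $\{\rho_k\le|z|\le R_k\}$. The logarithmic width of this annulus lies in $[\delta_k,2\delta_k]$. So $G^+$ has spectrum in $[-h_k,\infty)$, and $G^-$ has spectrum in $[-m_k,h_k]$. The functions
$$g^+(w)=w^{h_k}G^+(R_kw),\qquad g^-(w)=w^{h_k}G^-(\rho_k/w)$$
therefore belong to $H^p$, with $\|g^\pm\|_p\lesssim F_k^*$ and $\deg g^-\le2m_k$. We have
$$f(z)=e_k(z)\big[(z/R_k)^{-h_k}g^+(z/R_k)+(\rho_k/z)^{-h_k}g^-(\rho_k/z)\big].$$

On $\Omega_k$ we have $|z|\ge r_0$, and the two factors with exponent $-h_k$ are bounded because $\delta_kh_k\lesssim1$. Applying $Q(\mathcal E)$ gives, for $z\in\Omega_k$,
$$|f^{(n)}(z)|\lesssim|e_k(z)|\Big(\big|[Q(m_k-h_k+\mathcal E)g^+](z/R_k)\big|+\big|[Q(m_k+h_k-\mathcal E)g^-](\rho_k/z)\big|\Big).$$
Since $m_k/2\le m_k-h_k\le m_k$, Lemma 12 applies to the first term. For the second, (5) gives $\|Q(m_k+h_k-\mathcal E)g^-\|_p\lesssim m_k^nF_k^*$, and we use (1) with derivative order $0$. Thus
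$$\int_{\Omega_k}|f^{(n)}|^s\,d\mu\lesssim\gamma_k(F_k^*)^s .$$
Sum over $k$. Hölder's inequality (or $\ell^q\subset\ell^s$ if $q\le s$) and Lemma 6 give $\|D^n\|^s\lesssim\|\gamma\|_{\ell^{(q/s)'}}$.

**Lower bound.** Let $\beta_k$ be the least constant such that
$$\int_{\Omega_k}|f^{(n)}|^s\,d\mu\le\beta_kF_j(f)^s$$
whenever $j\in\{k-1,k\}$ and $f$ has spectrum in $[m_j,m_{j+1}]$. These spaces are finite dimensional, so there is an extremal pair $(f_k,j(k))$ with $F_{j(k)}(f_k)=1$.

Each $j$ equals $j(k)$ for at most two values of $k$. So Lemma 7 gives $\|\sum\epsilon_kc_kf_k\|\lesssim\|c\|_{\ell^q}$ for all signs $\epsilon_k$ and all finitely supported $c$. For independent random signs and any complex numbers $x_i$, we have $\mathbb E|\sum_i\epsilon_ix_i|^s\ge\frac12|x_k|^s$ for every $k$. Using this on each $\Omega_k$ gives
$$\sum_k|c_k|^s\beta_k\le2\,\mathbb E\int\Big|\sum_k\epsilon_kc_kf_k^{(n)}\Big|^sd\mu\lesssim\|D^n\|^s\|c\|_{\ell^q}^s .$$
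Hence $\|\beta\|_{\ell^{(q/s)'}}\lesssim\|D^n\|^s$. It remains to prove $\gamma_k\lesssim\beta_k$.

First let $N=\lfloor d_k/12\rfloor$ and $\deg P\le3N$. The function $f(z)=e_k(z)P(z/R_k)$ has spectrum in $[m_k,m_{k+1}]$. It satisfies $F_k(f)\le\|P\|_p$ and
$$z^nf^{(n)}(z)=e_k(z)\,[Q(m_k+\mathcal E)P](z/R_k).$$
So $\int|Q(m_k+\mathcal E)P|^sd\nu_k^+\le\beta_k\|P\|_p^s$. The measure $\nu_k^+$ is carried by $\{r_0\le|w|\le e^{-1/d_k}\}$, and $d_k\le24N$. Lemmas 13 and 12 give
$$m_k^{ns}C_0(\nu_k^+)+C_n(\nu_k^+)\lesssim\beta_k .$$

Next let $N=\lfloor d_{k-1}/12\rfloor$ and $\deg P\le3N$, so that $\deg P\le m_k/4$. Put $\widetilde P=m_k^nQ(m_k-\mathcal E)^{-1}P$. In the variable $x=\xi/m_k$, this multiplier has symbol $\prod_{j<n}(1-j/m_k-x)^{-1}$. The symbol is uniformly smooth on $|x|\le\frac12$ because $m_k\ge4n$. After a smooth cutoff, (5) gives $\|\widetilde P\|_p\lesssim\|P\|_p$.

The function $f(z)=e_k(z)\widetilde P(\rho_k/z)$ has spectrum in $[m_{k-1},m_k]$. It satisfies $F_{k-1}(f)\le\|\widetilde P\|_p$ and
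$$z^nf^{(n)}(z)=m_k^ne_k(z)P(\rho_k/z).$$
So $m_k^{ns}\int|P|^sd\nu_k^-\lesssim\beta_k\|P\|_p^s$. Lemma 13 and (1) give $m_k^{ns}C_0(\nu_k^-)\lesssim\beta_k$. This proves the norm equivalence.

**Compactness.** Let $\mu^K$ be the restriction of $\mu$ to $\{|z|\ge r_K\}$. A bounded $D^n$ is compact if and only if its norm into $L^s_{\mu^K}$ tends to $0$ as $K\to\infty$. Necessity follows from total boundedness of the image of the unit ball, and sufficiency from Montel's theorem. By the norm equivalence, the $s$-th power of that norm is comparable to $\|(\gamma_k)_{k>K}\|_{\ell^{(q/s)'}}$. This gives the stated criterion. ∎

## 7. Proof of Corollary 4

Here $p=q=s=2$ and $n=0$. The kernel is $K_a(z)=\kappa(\bar az)$, where $\kappa(x)=\sum x^m/W_m^2$. Clearly $\widetilde\mu\le\|\mathrm{Id}\|^2$ and $\gamma_0\lesssim\widetilde\mu(0)$. We claim that
$$\gamma_k\lesssim\mathcal B_k:=\sup_{a\in\Omega_k}\widetilde\mu(a),\qquad k\ge1.\tag{6}$$

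For $t\in[r_{k-1},r_k]$ put
$$\tau^+(t)=\log(R_k/t),\qquad\tau^-(t)=\log(t/\rho_k),\qquad\tau=\min(\tau^+,\tau^-),\qquad b_m=t^{2m}/W_m^2 .$$
For $m\ge m_k$, Lemma 5 gives
$$\phi(m)+C\ge\max(L_k,L_{k+1})(m)\ge L_k(m)+(m-m_k)/d_k-1 .$$
Hence $b_m\lesssim e_k(t)^2e^{-2|m-m_k|\tau^+(t)}$ for $m\ge m_k$. The reverse inequality holds for $m_k\le m\le m_{k+1}$, since $\phi\le L_k$ there. In the same way, the upper bound with $\tau^-$ holds for $m\le m_k$, and its reverse holds for $m_{k-1}\le m\le m_k$.

Since $1/d_k\le\tau^+\lesssim1$ and $1/d_{k-1}\le\tau^-\lesssim1$, summation gives
$$\kappa(t^2)\asymp\frac{e_k(t)^2}{\tau(t)},\qquad\sum_m|m-m_k|\,b_m\lesssim\frac{e_k(t)^2}{\tau(t)^2}.$$
So there is $c>0$ such that $|\kappa(t^2e^{i\alpha})|\gtrsim e_k(t)^2/\tau(t)$ for $|\alpha|\le c\tau(t)$. For $a,z\in\Omega_k$ and $t=\sqrt{|az|}$, this yields
$$\frac{|K_a(z)|^2}{K_a(a)}\gtrsim|e_k(z)|^2\,\frac{\tau(|a|)}{\tau(t)^2}\qquad\text{if }|\arg(z/a)|\le c\tau(t).\tag{7}$$

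Let $E$ be the intersection of $\{z\in\Omega_k:\tau^+(|z|)\le x\}$ with a sector of opening $x$. To bound $C_0(\nu_k^+)$, it suffices to show that $\mu_k(E)\lesssim\mathcal B_kx$. We may assume $x\ge1/d_k$, since otherwise $E$ is empty.

Put $y=\min(x,\delta_k)\ge1/d_k$ and take $|a|=r_ke^{-y/2}$. For $z\in E$, both $\tau(|a|)$ and $\tau(\sqrt{|az|})$ lie in $[y/4,2y]$. Choosing $\arg a$ suitably in (7), we see that the part of $E$ in any sector of opening $cy/2$ has $\mu_k$-measure $\lesssim\mathcal B_ky$. Since $O(x/y)$ such sectors cover $E$, we get $C_0(\nu_k^+)\lesssim\mathcal B_k$. The same argument with $|a|=r_{k-1}e^{y/2}$ bounds $C_0(\nu_k^-)$. This proves (6).

Theorem 3 and (6) give the norm equivalence, and show that $\widetilde\mu(a)\to0$ implies compactness. Conversely, the normalized kernels tend weakly to $0$ as $|a|\to1$, because $K_a(a)\to\infty$ and polynomials are dense. So compactness implies $\widetilde\mu(a)\to0$. ∎

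## 8. Comparison with the doubling case

Under (R) we have $d_{k-1}\asymp d_k\asymp1/\delta_k$ and $d_k\lesssim m_k$ for $k\ge1$. The measures $\nu_k^\pm$ are then carried by the region where $1-|w|\asymp1/d_k$. Cut $\Omega_k$ into $d_k$ congruent sectors $\Omega_{k,l}$. The definitions of $C_0$ and $C_n$ give
$$\gamma_k\asymp m_k^{ns}d_k^{s/p}\,\Big\|\Big(\int_{\Omega_{k,l}}|e_k|^s\,d\mu\Big)_l\Big\|_{\ell^{(p/s)'}}.\tag{8}$$

Now let $\omega\in\mathcal D$. Then $\int r^xd\omega\asymp\widehat\omega(1-1/x)$ for $x\ge1$ [Pe1, Lemma 2.1]. The two doubling conditions therefore give $\alpha,\beta>0$ such that
$$\alpha\log(y/x)-C\le\phi(x)-\phi(y)\le\beta\log(y/x)+C,\qquad1\le x\le y .$$
For $k\ge1$, the second difference $\sigma(d)$ in the proof of Lemma 5 is thus at least $\alpha\log(1+d/(2m_k))-C$. Hence $d_k\lesssim m_k$. By convexity,
$$\frac2{d_k}\le\delta_{k+1}\le|\log r_k|\le\frac{\phi(m_k/2)-\phi(m_k)}{m_k/2}\lesssim\frac1{m_k}.$$

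So (R) holds, and $m_k\asymp d_k\asymp(1-r_k)^{-1}$ grows geometrically. Moreover $|e_k|\asymp\widehat\omega(r_k)^{-1/q}$ on $\Omega_k$. Theorem 2(b) gives an $\ell^{p,q}$ decomposition for all $0<p\le\infty$, and (8) becomes
$$\gamma_k\asymp(1-r_k)^{-s(n+1/p)}\,\widehat\omega(r_k)^{-s/q}\,\|(\mu(\Omega_{k,l}))_l\|_{\ell^{(p/s)'}} .$$
This is the condition of [PRS, Theorem 3(ii)], on an equivalent grid.

Finally, (R) can fail. The definition of $d_k$ gives $W_{m_{k+1}}\le e^{-2}W_{m_k}$, while (R) gives $m_{k+1}\lesssim m_k$. So (R) forces $W_m\lesssim m^{-\varepsilon}$ for some $\varepsilon>0$. For the weight $(1-r)^{-1}\log^{-2}\frac e{1-r}$ we have $W_m^q\asymp1/\log m$, so (R) fails and Theorem 2(c) applies.
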